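# The arithmetical rank of vertex decomposable and shellable complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the arithmetical rank of the Stanley–Reisner ideal of a vertex decomposable complex equals the projective dimension of its Stanley–Reisner ring, over every field and with homogeneous equations. Thus every pure vertex decomposable complex defines a set-theoretic complete intersection in projective space. Also, Kimura's bouquet formula for chordal graphs computes the number of equations needed to define their edge ideals up to radical. Over infinite fields, we prove the same equality for all but finitely many shellable complexes of each dimension.

## 1. Introduction

Let $I$ be a proper squarefree monomial ideal in a polynomial ring $S$ over a field $k$. Its *arithmetical rank* $\operatorname{ara}I$ is the least number of polynomials generating $I$ up to radical. Let $\operatorname{bight}I$ be the largest height of a minimal prime of $I$. Then
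$$\operatorname{ht}I\le \operatorname{bight}I\le \operatorname{pd}S/I\le \operatorname{ara}I, \tag{1}$$
where the last inequality is due to Lyubeznik [L]. If $\operatorname{ara}I=\operatorname{ht}I$, then $I$ is a *set-theoretic complete intersection*.

The projective dimension is understood for large classes of ideals. For the edge ideal of a chordal graph $G$, Kimura [K3] showed that it equals $d_G$, the largest number of flowers in a strongly disjoint set of bouquets. Much less is known about when Lyubeznik's bound is attained, because this requires constructing equations. Equality can fail, as Yan [Y] showed for the six-vertex real projective plane.

**Previous results.** The main known cases of $\operatorname{ara}I=\operatorname{pd}S/I$ include:

- almost complete intersections [KTY], and ideals with at most five generators or at most four minimal primes [KRT];
- ideals with a 2-linear resolution [M, BT1];
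- Cohen–Macaulay ideals of height two [K2] and Gorenstein ideals of height three [KT2];
- Stanley–Reisner ideals of polygons [BT2];
- edge ideals of forests [KT1], of unmixed chordal graphs, and of several other special graphs (see [BM]).

In general, $\operatorname{ara}I$ is at most the length of a Lyubeznik resolution [K1]. To my knowledge, equality was open even for arbitrary chordal graphs and for arbitrary connected one-dimensional complexes.

**Conventions.** A complex $\Delta$ on a finite set $V$ is a family of subsets closed under taking subsets. Singletons need not be faces, and the *void* complex, with no faces, is allowed. Put
$$S=k[x_i:i\in V],\qquad x^\sigma=\prod_{i\in\sigma}x_i,\qquad I_\Delta=(x^\sigma:\sigma\notin\Delta).$$
Varieties and maps are defined over $k$, and zero sets $\mathbb V(\cdot)$ are taken over $\bar k$. The set $X_\Delta=\mathbb V(I_\Delta)$ consists of the points whose support lies in $\Delta$.

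For $v\in V$, the deletion and the link are the following complexes on $V\setminus v$:
$$\operatorname{del}_v\Delta=\{\sigma:\sigma\in\Delta\},\qquad \operatorname{lk}_v\Delta=\{\sigma:\sigma\cup v\in\Delta\}.$$
Their ideals are obtained by setting $x_v=0$ and $x_v=1$, respectively.

Following [PB, BW], $\Delta$ is *vertex decomposable* if it is a simplex $2^F$, or if it has a vertex whose deletion and link are vertex decomposable and have no common facet. It is *shellable* if its facets can be ordered so that, for each facet, the faces not contained in earlier facets have a unique minimal member. Purity is not assumed in either definition.

### New results

**Theorem A.** *If $\Delta$ is vertex decomposable, then over every field*
$$\operatorname{ara}I_\Delta=\operatorname{pd}S/I_\Delta=\operatorname{bight}I_\Delta,$$
*and the equations can be chosen homogeneous. If $\Delta$ is also pure, it defines a set-theoretic complete intersection in projective space.*

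**Theorem B.** *Let $k$ be infinite. If $\Delta$ is shellable and $|V|\ge 2\dim(S/I_\Delta)+3$, then*
$$\operatorname{ara}I_\Delta=\operatorname{pd}S/I_\Delta=\operatorname{bight}I_\Delta.$$

For example, the boundary of every simplicial $d$-polytope with at least $2d+3$ vertices gives a set-theoretic complete intersection. We may also enlarge $V$ without adding faces. Hence, over an infinite field, the Stanley–Reisner ring of *every* pure shellable complex is the reduced ring of a complete intersection.

Theorem A follows from a bound valid for all complexes. Set $\kappa(2^V)=0$ and $\kappa(\text{void})=1$, and otherwise define
$$\kappa(\Delta)=\min_{v\in V}\max\{1+\kappa(\operatorname{del}_v\Delta),\ \kappa(\operatorname{lk}_v\Delta)\}.$$
We also write $\kappa(I_\Delta)=\kappa(\Delta)$. Up to normalization, this recursion is Alexander dual to the one defining the theta-number of Bıyıkoğlu and Civan [BC].

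**Theorem C.** *For every nonvoid $\Delta$ and every field, $I_\Delta$ is generated up to radical by $\kappa(\Delta)$ homogeneous polynomials.*

**Corollary D.** *The following hold over every field, for nonzero proper squarefree monomial ideals.*

1. *If $G$ is chordal, then $\operatorname{ara}I(G)=\operatorname{pd}S/I(G)=d_G$. The first equality also holds if all induced cycles of $G$ have length 3 or 5, or if $G$ is bipartite and sequentially Cohen–Macaulay.*
2. *If $\Delta$ is vertex decomposable, then the Alexander dual ideal $I_\Delta^\vee=(x^{V\setminus F}:F\in\Delta)$ satisfies $\operatorname{ara}I_\Delta^\vee=\operatorname{pd}S/I_\Delta^\vee$.*
3. *If $\operatorname{depth}S/I\le2$, then $\operatorname{ara}I=\operatorname{pd}S/I$.*
4. *If $I$ has $\mu$ minimal generators, then $\operatorname{ara}I\le 1+(\operatorname{bight}I)\ln\mu$.*

**Method.** Regard one variable $t=x_v$ as a parameter. The fibre of $X_\Delta$ at $t=0$ is given by the deletion, and all other fibres are given by the link. Dropping one equation of the link produces a larger variety. We move this variety, keeping the link in place, so that its limit as $t\to0$ lies in the deletion. A gluing lemma then merges the two systems of equations.

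## 2. A gluing lemma

The sums $f_i+\theta g_i$ used below are modelled on the construction of Barile and Terai [BT1] for attaching a cone over a single face. We regard $0$ as a form of any positive degree.

**Lemma 2.1.** *Let $R$ be a polynomial ring over $k$, let $X$ be a closed subset of its affine space, and let $0\neq\theta\in R$. Let $\mathfrak a\subset R_\theta$ be an ideal with zero set $Z\subset\{\theta\ne0\}$. Suppose that:*

1. *$X\cap\mathbb V(\theta)=\mathbb V(\theta,f_1,\dots,f_h)$;*
2. *$\mathfrak a/\mathfrak a^2$ is generated by elements $g_1,\dots,g_h\in\mathfrak a$;*
3. *$X\setminus\mathbb V(\theta)=Z\cap\mathbb V(u)$ for some $u\in R_\theta$;*
4. *$\overline Z\cap\mathbb V(\theta)\subset X$.*

*Then $X$ is the zero set of $h+1$ elements of $R$. These can be chosen homogeneous if $\theta$ is a variable, the $f_i$ are forms of positive degree, and $\mathfrak a$, the $g_i$ and $u$ are homogeneous.*

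*Proof.* Put $\mathfrak b=\mathfrak a\cap R$, so that $\mathbb V(\mathfrak b)=\overline Z$. By conditions 1 and 4, each $f_i$ lies in $\sqrt{\mathfrak b+(\theta)}$. For every large $N$ we can therefore find $f_i'\in\mathfrak b^2$ with $f_i'\equiv f_i^N\pmod\theta$.

Clear denominators so that $g_i\in R$, and set
$$G_i=f_i'+\theta^{e_i}g_i\qquad(1\le i\le h),$$
where $e_i\ge1$. In $R_\theta$ we have $\mathfrak a=(G_1,\dots,G_h)+\mathfrak a^2$. By Nakayama's lemma there is $\varepsilon\in\mathfrak a$ with
$$(1-\varepsilon)\mathfrak a\subset(G_1,\dots,G_h).$$
The set $\mathbb V(G_1,\dots,G_h)\setminus\mathbb V(\theta)$ contains $Z$. On this set, $\varepsilon$ equals $0$ on $Z$ and $1$ off $Z$. Choose $M$ so large that
$$G_{h+1}=\theta^M\bigl(\varepsilon+(1-\varepsilon)u\bigr)\in\theta R.$$
Where $\theta\ne0$, the common zero set of $G_1,\dots,G_{h+1}$ is $Z\cap\mathbb V(u)$. Where $\theta=0$, it is $\mathbb V(\theta,f_1,\dots,f_h)$. Hence it equals $X$.

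In the graded case, take $f_i'$ homogeneous of degree $N\deg f_i$, and take $e_i=N\deg f_i-\deg g_i$. Replace $\varepsilon$ by its component of degree zero, which has the same properties. Finally, multiply $u$ by an integer power of $\theta$ so that it has degree zero. ∎

The remaining work is to arrange condition 4.

## 3. Moving varieties into a coordinate arrangement

Let $\rho\subset V$ and $j\in V\setminus\rho$. The *move* $(\rho,j)$ acts on a family of subsets of $V$ as follows. Each member $\sigma$ with $\rho\subset\sigma$ and $j\notin\sigma$ is replaced by the sets
$$(\sigma\setminus i)\cup j,\qquad i\in\rho.$$
All other members are kept. If $\rho=\emptyset$, the affected members are simply deleted. Moves preserve the cardinalities of the sets involved. A move with $\rho\notin\Sigma$ keeps every face of the complex $\Sigma$.

Put $\mathcal F_h(V)=\{\sigma\subset V:|V\setminus\sigma|\ge h\}$.

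**Lemma 3.1.** *If $\Sigma$ is a complex on $V$ with $\kappa(\Sigma)\le h$, then some finite sequence of moves $(\rho,j)$ with $\rho\notin\Sigma$ takes $\mathcal F_h(V)$ to a subfamily of $\Sigma$.*

*Proof.* If $\Sigma=2^V$, no moves are needed. If $\Sigma$ is void, then $h\ge1$, and the moves $(\emptyset,j)$ for all $j\in V$ delete every member.

Otherwise use induction on $|V|$. Choose $v$ with $\kappa(\operatorname{lk}_v\Sigma)\le h$ and $\kappa(\operatorname{del}_v\Sigma)\le h-1$.

The members containing $v$ are the sets $\sigma\cup v$ with $\sigma\in\mathcal F_h(V\setminus v)$. Take the sequence of moves for the link, and replace each $(\rho,j)$ by $(\rho\cup v,j)$. Note that $\rho\cup v\notin\Sigma$. The new move acts on $\sigma\cup v$ as the old one acts on $\sigma$, except that it may also create a set not containing $v$. It keeps all sets not containing $v$. So after this sequence, every member containing $v$ lies in $\Sigma$.

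The other members lie in $\mathcal F_{h-1}(V\setminus v)$. Now apply the sequence of moves for the deletion. It takes these members into $\Sigma$, and it keeps all members already in $\Sigma$. ∎

We next realize moves algebraically. Let $t$ be the coordinate on $\mathbb G_m$. For a closed set $Z\subset\mathbb A^V\times\mathbb G_m$, define
$$\lim Z=\{p\in\mathbb A^V:(p,0)\in\overline Z\},$$
where the closure is taken in $\mathbb A^V\times\mathbb A^1$.

Fix a complex $\Gamma$ on $V$. Call a self-map $\Phi$ of $\mathbb A^V\times\mathbb G_m$ *admissible* if:

- its coordinates are homogeneous elements of $S[t^{\pm1}]$ of a common degree $N\geq1$, the last being $t^N$;
- $\Phi^{-1}(X_\Gamma\times\mathbb G_m)=X_\Gamma\times\mathbb G_m$.

Composites of admissible maps are admissible. Write $\langle\mathcal F\rangle$ for the complex generated by a family $\mathcal F$.

**Lemma 3.2.** *Suppose that $\lim Z\subset X_{\langle\mathcal F\rangle}$. Let $\mathcal F'$ be obtained from $\mathcal F$ by a move $(\rho,j)$ with $\emptyset\ne\rho\notin\Gamma$. Then there is an admissible $\Phi$ with $\lim\Phi^{-1}(Z)\subset X_{\langle\mathcal F'\rangle}$.*

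*Proof.* By the Nullstellensatz there are positive integers $q$ and $C$ such that, for every $\tau\notin\langle\mathcal F\rangle$,
$$(x^\tau)^q=t\,H_\tau(x,t)\quad\text{on }Z, \tag{2}$$
where $H_\tau$ is a polynomial of degree at most $C$.

Put $r=|\rho|$, and choose an integer $b$ with $N:=rb-1>qr+C$. Define $\Phi(x,t)=(y,t^N)$ by
$$y_i=x_i^N\quad(i\ne j),\qquad y_j=x_j^N+\frac{(x^\rho)^b}{t}.$$
If $x^\rho=0$, then $x$ and $y$ have the same support. If $x^\rho\ne0$, both supports contain $\rho$, so neither point lies in $X_\Gamma$. Thus $\Phi$ is admissible.

Let $p\in\lim\Phi^{-1}(Z)$ have support $\alpha$. We must show that $\alpha\in\langle\mathcal F'\rangle$. Choose a curve through $(p,0)$ whose general point lies in $\Phi^{-1}(Z)$. It gives a point $(x,t)$ of $\Phi^{-1}(Z)$ with coordinates in $\bar k[[s]]$ which specializes to $(p,0)$. Normalize the valuation $\nu$ by $\nu(t)=1$.

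For $i\ne j$ we have $\nu(y_i)\ge0$, with equality exactly when $i\in\alpha$. Also $\nu(y_j)\ge-1$. Evaluating (2) at $(y,t^N)$ gives $q\nu(y^\tau)\ge N-C>qr$ for all $\tau\notin\langle\mathcal F\rangle$. Consequently,
$$\nu(y^\tau)\le r\quad\Longrightarrow\quad\tau\in\langle\mathcal F\rangle. \tag{3}$$

Suppose first that $\rho\subset\alpha$. Then $\nu(y_j)=-1$, so by (3) some member of $\mathcal F$ contains $\alpha\cup j$. The move keeps this member, as required.

Now suppose that there is $i\in\rho\setminus\alpha$. There are two cases.

- If $\nu(y^\rho)\le r$, then (3) gives $\sigma\in\mathcal F$ containing $(\alpha\setminus j)\cup\rho$.
- If $\nu(y^\rho)>r$, then $\nu((x^\rho)^b)>br/N>1$. Hence $\nu(y^\alpha)=0$, and (3) gives $\sigma\in\mathcal F$ containing $\alpha$.

In either case, if $\sigma$ is replaced, then $\alpha\subset(\sigma\setminus i)\cup j\in\mathcal F'$. If $\sigma$ is kept, then $\alpha\subset\sigma$. In the first case this holds because a kept set containing $\rho$ must contain $j$. ∎

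**Proposition 3.3.** *Let $\Gamma\subset\Sigma$ be nonvoid complexes on $V$. Suppose that $\kappa(\Sigma)\le h$ and that $X_\Gamma$ is defined by $h+1$ forms. Then there are homogeneous elements $\tilde g_1,\dots,\tilde g_h,\tilde u\in S[t^{\pm1}]$ such that $Z=\mathbb V(\tilde g_1,\dots,\tilde g_h)$ satisfies*
$$Z\cap\mathbb V(\tilde u)=X_\Gamma\times\mathbb G_m,\qquad \lim Z\subset X_\Sigma.$$

*Proof.* Write $X_\Gamma=\mathbb V(g_1,\dots,g_h,u)$ with forms of positive degree.

We first arrange, by induction on $i$, that $\mathbb V(g_1,\dots,g_i)\setminus\mathbb V(u)$ has codimension at least $i$. Consider the minimal primes of $(g_1,\dots,g_{i-1})$ not containing $u$. By homogeneous prime avoidance, some form $b$ of positive degree lies in exactly those of them which do not contain $g_i$. Replace $g_i$ by
$$g_i^{\deg(bu)}+(bu)^{\deg g_i}.$$
This form lies in none of these primes, and the replacement does not change $\mathbb V(g_1,\dots,g_h,u)$.

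We now have $\mathbb V(g_1,\dots,g_h)=X_\Gamma\cup Y$, where $Y$ is a closed cone of codimension at least $h$, possibly empty. Choose a Gröbner basis of $I(Y)$ and a weight $w\in\mathbb N^V$ selecting its leading terms. The map
$$\Phi_0(x,t)=\bigl((x_i^{1+w_i}t^{-w_i})_{i\in V},\,t\bigr)$$
preserves supports and is admissible.

If a monic basis element $f$ has leading monomial $\prod x_i^{a_i}$, then $t^{w\cdot a}\Phi_0^*f$ is a polynomial congruent to $\prod x_i^{(1+w_i)a_i}$ modulo $t$. Hence $\lim\Phi_0^{-1}(Y\times\mathbb G_m)$ lies in the zero set of the initial ideal. That zero set is a union of coordinate subspaces of codimension at least $h$. Therefore
$$\lim\Phi_0^{-1}\bigl(\mathbb V(g_1,\dots,g_h)\times\mathbb G_m\bigr)\subset X_{\Sigma\cup\mathcal F_h(V)}.$$

Take the moves given by Lemma 3.1. Each has $\rho\notin\Sigma$, so $\rho\ne\emptyset$ and $\rho\notin\Gamma$. Together they take $\Sigma\cup\mathcal F_h(V)$ to $\Sigma$. Applying Lemma 3.2 to each move in turn gives admissible maps $\Phi_1,\dots,\Phi_l$. Put $\Phi=\Phi_0\circ\dots\circ\Phi_l$. Then $\tilde g_i=\Phi^*g_i$ and $\tilde u=\Phi^*u$ have the required properties. ∎

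## 4. Proofs of Theorems C and A and Corollary D

**Proof of Theorem C.** We use induction on the size of the ground set. The full simplex needs no equations. Otherwise write $\kappa(\Delta)=h+1$, and choose $v$ such that $\Sigma=\operatorname{del}_v\Delta$ and $\Gamma=\operatorname{lk}_v\Delta$ satisfy
$$\kappa(\Sigma)\le h,\qquad \kappa(\Gamma)\le h+1.$$
With $t=x_v$ we have
$$X_\Delta=(X_\Sigma\times\{0\})\cup(X_\Gamma\times\mathbb G_m).$$

By induction, $X_\Sigma$ is defined by forms $f_1,\dots,f_h$ of positive degree. If $\Gamma$ is void, then $f_1,\dots,f_h,t$ define $X_\Delta$. Otherwise $X_\Gamma$ is defined by $h+1$ forms, again by induction, and Proposition 3.3 applies. The hypotheses of Lemma 2.1 then hold with $\theta=t$, $\mathfrak a=(\tilde g_1,\dots,\tilde g_h)$ and $u=\tilde u$. Hence $h+1$ forms define $X_\Delta$. ∎

**Proof of Theorem A.** Let $b(\Delta)=\operatorname{bight}I_\Delta$. This is the maximum of $|V\setminus F|$ over the facets $F$. By (1) and Theorem C, it suffices to show that $\kappa(\Delta)\le b(\Delta)$.

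For a simplex $2^F$, this follows by deleting the elements of $V\setminus F$ one at a time. Otherwise take $v$ as in the definition of vertex decomposability. The facets of $\Delta$ are the facets of the deletion together with the sets $F\cup v$, where $F$ is a facet of the link. Thus
$$b(\Delta)=\max\{1+b(\operatorname{del}_v\Delta),\ b(\operatorname{lk}_v\Delta)\},$$
and induction completes the proof. ∎

**Proof of Corollary D.**

*Part 1.* The independence complexes of these graphs are vertex decomposable, by Woodroofe [W] and Van Tuyl [VT]. Apply Theorem A, together with [K3, Theorem 4.1] for the formula $\operatorname{pd}S/I(G)=d_G$.

*Part 2.* Write $r(\Delta)=\operatorname{reg}S/I_\Delta$. Terai's formula [T] says that $\operatorname{pd}S/I_\Delta^\vee=r(\Delta)+1$. For $v$ as in the definition of vertex decomposability, [HW] gives
$$r(\Delta)=\max\{r(\operatorname{del}_v\Delta),\ 1+r(\operatorname{lk}_v\Delta)\}.$$
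Setting $x_v=0$ in $I_\Delta^\vee$ gives the dual ideal of the link, and setting $x_v=1$ gives the dual ideal of the deletion. For a simplex, the dual ideal is generated by one monomial and has $\kappa=1$. By induction, $\kappa(I_\Delta^\vee)\le r(\Delta)+1$. Now apply Theorem C and (1).

*Part 3.* Call $\Delta$ *0-good* if it is nonvoid, *1-good* if it has a vertex, and *2-good* if it is connected with at least two vertices. If $S/I_\Delta$ has depth $e\le2$, then $\Delta$ is $e$-good and $\operatorname{pd}S/I_\Delta=|V|-e$. So it suffices to show that every $e$-good complex has $\kappa\le|V|-e$.

If $|V|=e$, then $\Delta=2^V$. Suppose that $|V|>e$. If some $v\in V$ is not a vertex, its deletion is $e$-good and its link is void. Otherwise choose any $v$ when $e\le1$, and a leaf $v$ of a spanning tree when $e=2$. Its deletion is $e$-good and its link is $\max(e-1,0)$-good. In each case induction gives the bound.

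*Part 4.* Fix $b\ge1$. We show by induction on $|V|$ that $\kappa(I)\le1+b\ln\mu$ whenever $I\ne0$ and all minimal primes of $I$ have height at most $b$. This holds for the unit ideal.

For a proper ideal, some minimal prime is generated by at most $b$ variables. So some $x_v$ divides at least $\mu/b$ of the generators. Every facet of the deletion or the link has the form $F\setminus v$ for a facet $F$, so the bound on heights is inherited.

The ideal of the link has at most $\mu$ generators, and that of the deletion has at most $\mu(1-1/b)$. If the latter ideal is zero, its term in the recursion is $1$. Otherwise its term is at most
$$2+b\ln\mu+b\ln(1-1/b)\le1+b\ln\mu.$$
This proves the bound on $\kappa$, and Theorem C applies. ∎

## 5. Shellable complexes

To add one facet of a shelling, we again use Lemma 2.1, but $\theta$ is no longer a variable. The variety $Z$ will come from a null-homotopy of the complex along which the facet is attached.

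### Fillings

The *stellar subdivision* of a complex $K$ at a nonempty face $\gamma$, with new vertex $a$, is
$$\{\sigma\in K:\gamma\not\subset\sigma\}\ \cup\ \{\sigma\cup a:\gamma\not\subset\sigma,\ \sigma\cup\gamma\in K\}.$$
A *filling* of a nonvoid complex $T$ is a complex obtained from the cone $z*T$ by finitely many stellar subdivisions at faces not in $T$. A filling contains $T$, and each of its other faces contains a new vertex. Here $z$ counts as new.

A *carrier* $\varphi:K\to\Lambda$ is an inclusion-preserving map on faces such that $\varphi(\sigma)=\emptyset$ exactly when $\sigma=\emptyset$. It is *$s$-large* if $|\varphi(\sigma)|\ge|\sigma|+s$ for all nonempty $\sigma$.

A nonvoid complex $\Lambda$ is *$e$-deep* if the link of every face $\alpha$, including $\emptyset$, is $(e-|\alpha|-2)$-connected. Here $(-1)$-connected means having a vertex, and lower connectivity is no condition.

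The next proof is a variant of the "bad simplex" argument from homological stability; compare [GR, §2].

**Lemma 5.1.** *Let $0\le s<e$ and let $\Lambda$ be $e$-deep. Let $T$ be a nonvoid complex whose faces have at most $e-s-1$ elements. Then every $s$-large carrier $\varphi:T\to\Lambda$ extends to an $s$-large carrier on some filling of $T$.*

*Proof.* We use induction on $e$.

*Step 1: extension to a carrier.* Subdivide $z*T$ at the faces $z\cup\eta$, for nonempty $\eta\in T$, in order of decreasing size. Call the new vertices $\hat\eta$. The result is the union of the cone $C=z*\operatorname{sd}T$ over the barycentric subdivision and the simplices
$$\eta\cup\{\hat\eta_1,\dots,\hat\eta_l\},\qquad \eta\subset\eta_1\subsetneq\dots\subsetneq\eta_l.$$

Send $\hat\eta$ to the barycentre of $\varphi(\eta)$ and extend linearly to $|\operatorname{sd}T|$. Since $\dim T\le e-2$ and $\Lambda$ is $(e-2)$-connected, this map extends to a continuous map $|C|\to|\Lambda|$. Choose a simplicial approximation $\pi:C'\to\Lambda$ on an iterated barycentric subdivision $C'$ of $C$.

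Perform the corresponding stellar subdivisions in the whole complex. This gives a filling $K$ whose faces have the form $\eta\cup\gamma$ with $\eta\in T$ and $\gamma\in C'$. Define
$$\varphi(\eta\cup\gamma)=\varphi(\eta)\cup\pi(\gamma).$$
If $\eta$ and $\gamma$ are both nonempty, then $\gamma$ lies in some simplex $\{\hat\eta_1,\dots,\hat\eta_l\}$ as above, and the displayed set is contained in $\varphi(\eta_l)$. So it is a face of $\Lambda$, and $\varphi$ is a carrier on $K$.

*Step 2: making it large.* Call a nonempty face $\tau$ *bad* if $|\varphi(\tau)|<|\tau|+s$. No face of $T$ is bad. If there are bad faces, choose a maximal one $\tau$, and put
$$\alpha=\varphi(\tau),\qquad T'=\operatorname{lk}_K\tau,\qquad e'=e-|\alpha|,\qquad s'=|\tau|+s-1-|\alpha|.$$
Faces of $K$ have at most $e-s$ elements. Hence $0\le s'<e'<e$, and faces of $T'$ have at most $e-s-|\tau|=e'-s'-1$ elements.

The complex $\operatorname{lk}_\Lambda\alpha$ is $e'$-deep. By the maximality of $\tau$, the formula $\psi(\eta)=\varphi(\tau\cup\eta)\setminus\alpha$ defines an $s'$-large carrier $T'\to\operatorname{lk}_\Lambda\alpha$. By induction, $\psi$ extends to an $s'$-large carrier on a filling $K'$ of $T'$.

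Subdivide $K$ at $\tau$, and then perform the subdivisions that produce $K'$ from the cone over $T'$. The faces containing $\tau$ disappear. The new faces are the sets $\tau'\cup\gamma$ with $\tau'\subsetneq\tau$ and $\gamma\in K'\setminus T'$. On these, define
$$\varphi(\tau'\cup\gamma)=\alpha\cup\psi(\gamma).$$

This preserves inclusions. Indeed, an old subface has the form $\tau''\cup\eta$ with $\tau''\subset\tau'$, $\eta\in T'$ and $\eta\subset\gamma$, and its image lies in $\alpha\cup\psi(\eta)$. Moreover,
$$|\alpha\cup\psi(\gamma)|\ge|\alpha|+|\gamma|+s'=|\tau|-1+|\gamma|+s,$$
so no new face is bad. The number of bad faces has decreased, and we repeat until none remain. ∎

We also need a relative form of Noether normalization.

**Lemma 5.2.** *Let $Y$ be a closed subscheme of an affine $k$-scheme $Y'$ of finite type, with $\dim Y'\le r$. Every finite morphism $Y\to\mathbb A^r$ extends to a finite morphism $Y'\to\mathbb A^r$.*

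*Proof.* Lift the coordinates to $y_1,\dots,y_r\in k[Y']$. Each algebra generator of $k[Y']$ satisfies, on $Y$, a monic equation over $k[y]$. Evaluating the left sides of these equations on $Y'$ gives $w_1,\dots,w_l\in I(Y)$ such that $k[Y']$ is finite over $k[y,w]$.

If $l>0$, these $r+l$ elements are algebraically dependent. As in Nagata's proof of Noether normalization, subtract suitable positive powers of $w_l$ from the other elements, so that $w_l$ becomes integral over the algebra they generate. This reduces $l$ without changing the restrictions to $Y$. Repeat until $l=0$. ∎

### A shelling step

Assume the hypotheses of Theorem B. Write $n=|V|$ and $d=\dim S/I_\Delta$, so that $n\ge2d+3$.

We use three facts from [BW]. A shellable complex has a shelling with nonincreasing facet sizes. Its links are shellable. It is homotopy equivalent to a wedge of spheres, each having the dimension of some facet.

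Suppose that $\Delta$ has at least two facets. Let $F$ be the last facet in such a shelling, and put $e=|F|$. Then $\Delta=\Lambda\cup2^F$, where $\Lambda$ is shellable and all its facets have at least $e$ elements. By the facts above, $\Lambda$ is $e$-deep. For some nonempty $\rho\subset F$,
$$T:=\Lambda\cap2^F=\{\sigma\subset F:\rho\not\subset\sigma\}.$$
Put $X=X_\Lambda$, $L=\mathbb A^F\subset\mathbb A^V$ and $m=x^\rho$. Thus $L\cap X=L\cap\mathbb V(m)$. We write $x_F$ for the variables indexed by $F$.

**Proposition 5.3.** *There are a closed subvariety $P\subset\mathbb A^V$ containing $L$ and a polynomial $\theta_0$ such that*
$$P\cap\mathbb V(\theta_0)=P\cap X,\qquad P\setminus X\cong\operatorname{Spec}k[x_F,m^{-1},w].$$
*Under this isomorphism, $L\setminus X$ corresponds to $\mathbb V(w)$.*

*Proof.* By Lemma 5.1, the inclusion $T\subset\Lambda$ extends to a $0$-large carrier $\varphi:K\to\Lambda$ on a filling $K$ of $T$.

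*Step 1: an algebraic model of the filling.* Start with $A=k[x_F,w]$, the element $x_z=w$, and the complex $z*T$ on $F\cup z$. We enlarge $A$ inside $k[x_F,m^{-1},w]$, following the subdivisions that produce $K$ and maintaining the property
$$x^\sigma\in\sqrt{mA}\quad\text{for every nonface }\sigma\text{ of the current complex}. \tag{4}$$
This holds at the start.

Before subdividing at $\gamma$ with new vertex $a$, choose $N\geq 1$ with $(x^\sigma)^N\in mA$ for all nonfaces $\sigma$. Adjoin
$$x_a=(x^\gamma)^{2N}/m.$$
Every nonface of the subdivision contains an old nonface, or contains $\gamma$, or has the form $\sigma\cup a$ with $\sigma\cup\gamma$ an old nonface. In the second case, (4) follows from $(x^\gamma)^{2N}=mx_a$. In the third, it follows from
$$x_a(x^\sigma)^{2N}=(x^\gamma x^\sigma)^{2N}/m\in mA.$$

Let $B=\operatorname{Spec}A$ for the final ring $A$, embedded in affine space by $x_F$ and the new variables. Put $B_0=B\cap\mathbb V(m)$. Then
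$$\dim B=e+1,\qquad B_0\subset X_K,\qquad B\setminus B_0=\operatorname{Spec}k[x_F,m^{-1},w].$$
Each subdivided face contains a new vertex. Hence every new variable is divisible by $w$ in $k[x_F,m^{-1},w]$. Setting $w=0$ therefore gives a surjection $A\to k[x_F]$ killing all new variables. So $B$ contains the coordinate subspace $L$.

*Step 2: a finite map.* We construct a finite map $X_{K\cup2^F}\to\mathbb A^V$. On $L$, take the inclusion.

Treat the faces $\gamma\in K\setminus T$ in order of increasing size. Compatible polynomial maps on coordinate subspaces glue. So we already have a finite map from the union of the coordinate hyperplanes of $\mathbb A^\gamma$ to $\mathbb A^{\varphi(\gamma)}$. Since $|\gamma|\le|\varphi(\gamma)|$, Lemma 5.2 extends it to a finite map $\mathbb A^\gamma\to\mathbb A^{\varphi(\gamma)}$.

The resulting map takes $X_K$ into $X$. Restrict it to the reduced scheme $B_0\cup L$, and apply Lemma 5.2 once more. We obtain a finite map $y:B\to\mathbb A^V$ which is the inclusion on $L$ and takes $B_0$ into $X$.

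*Step 3: general position.* Consider the finite map
$$\tilde\iota=\bigl(y,\ mw,\ (mwx_i)_{i\in F}\bigr):B\to\mathbb A^V\times\mathbb A^{e+1}.$$
The preimage of $X\times0$ is $B_0$. The map is injective and unramified on $B\setminus B_0$. Indeed, where $w\ne0$, the last coordinates recover $x_F$ and $w$. Where $w=0$, the map $y$ embeds $L\setminus X$, and the differential of $mw$ detects the normal direction.

The closed set $E=\tilde\iota(B)\cup(X\times0)$ has dimension at most $d+1$, and $E\setminus(X\times0)\cong B\setminus B_0$ is smooth. The points of $E$ at infinity, its secant directions, and its tangent directions at smooth points form a set of dimension at most $2d+2<n$ in $\mathbb P^{n+e}$. Since $k$ is infinite, a general $\mathbb P^e$ defined over $k$ avoids this set and also avoids $\mathbb P(\mathbb A^V\times0)$.

Project onto $\mathbb A^V$ along the corresponding linear subspace. The projection is finite and injective on $E$, and unramified on its smooth locus. The composite $\iota:B\to\mathbb A^V$ is therefore finite, is the inclusion on $L$, and satisfies $\iota^{-1}(X)=B_0$. It restricts to a closed immersion $B\setminus B_0\to\mathbb A^V\setminus X$.

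Put $P=\iota(B)$. The finite map $B\to P$ is an isomorphism off $X$. Its conductor is an ideal of $A$, contained in $k[P]$, whose zero set lies in $B_0$. So the conductor contains a positive power of $m$. Let $\theta_0$ be a polynomial representing this power on $P$. ∎

**Proof of Theorem B.** We show by induction on the number of facets that $X_\Delta$ is defined by $\operatorname{bight}I_\Delta$ polynomials. This is clear for one facet.

Otherwise use the notation above, and put $c=n-e=\operatorname{bight}I_\Delta$. By induction, $X=\mathbb V(f_1,\dots,f_c)$ for some polynomials $f_i$. Take $P$ and $\theta_0$ from Proposition 5.3. The map
$$(f_1:\dots:f_c):P\setminus X\longrightarrow\mathbb P^{c-1}$$
is not dominant, because $e+1<c-1$. After a linear change of the $f_i$, we may assume that it misses $(0:\dots:0:1)$. Then $Y=\mathbb V(f_1,\dots,f_{c-1})$ satisfies $Y\cap P=X\cap P$.

Both $f_c$ and $\theta_0$ vanish on $Y\cap P$. For large $M$ we thus have $f_c^M-\theta_0^M\in I(Y)+I(P)$. So there is a polynomial $\theta$ equal to $f_c^M$ on $Y$ and to $\theta_0^M$ on $P$. It satisfies
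$$\mathbb V(\theta,f_1,\dots,f_{c-1})=X,\qquad P\cap\mathbb V(\theta)=P\cap X.$$

We apply Lemma 2.1 to $X_\Delta=X\cup L$, with $h=c-1$ and with $\mathfrak a\subset S_\theta$ the ideal of $Z=P\setminus X$. Conditions 1 and 4 follow from the last display and from $L\subset P$. Condition 3 holds with $u$ a lift of $w$.

For condition 2, note that $Z$ is smooth of dimension $e+1$ and has a free module of differentials. By the conormal sequence, $\mathfrak a/\mathfrak a^2$ is stably free of rank $n-e-1=c-1>\dim Z$. By Bass's cancellation theorem, a stably free module whose rank exceeds the dimension of the Noetherian base ring is free. So condition 2 holds.

Hence $c$ polynomials define $X_\Delta$, and (1) completes the proof. ∎

## 6. Scope of the results

Shellability in Theorem B cannot be weakened to being Cohen–Macaulay, or even Gorenstein, over every field. This follows from a standard purity argument, which may be known to experts. I include it because the question is raised in [B] and, for graphs, in [BM].

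**Proposition 6.1.** *Let $\Delta$ be pure and connected, of dimension at least two. If $\Delta$ has a connected finite covering $p:\tilde\Delta\to\Delta$ of degree greater than one, then $\operatorname{ara}I_\Delta>\operatorname{ht}I_\Delta$.*

*Proof.* We may assume that $k=\bar k$. Suppose that equality holds. Then the completion of $S/I_\Delta$ at the origin is the reduced ring of a complete local complete intersection of dimension at least three. By Grothendieck's purity theorem [G, Exposé X, Théorème 3.4], every finite étale cover of the punctured spectrum of such a complete intersection is trivial. Nilpotents do not affect étale covers, so the same holds for the reduced ring.

On the other hand, $x_v\mapsto\sum_{p(a)=v}x_a$ defines a finite map $X_{\tilde\Delta}\to X_\Delta$. It is a trivial cover over each open set $x_v\ne0$, because $p$ is trivial over each closed star. Only the origin maps to the origin. Completing gives a finite étale cover of punctured spectra of degree greater than one. This cover is connected because $\tilde\Delta$ is connected, a contradiction. ∎

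The proposition applies to every triangulation of the Poincaré homology sphere. Flag triangulations give examples among edge ideals.

The proof of Theorem B uses the bound on $|V|$ for general position, and it does not provide homogeneous equations. I do not know whether the bound can be removed for shellable complexes that are not vertex decomposable.
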